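\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A short proof of the limit shape theorem for centrally excited walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The centrally excited random walk on $\Z^d$ is pushed toward the origin the first time it leaves each site. Singh, and Bou-Rabee, Nguyen, Peres and Singh, showed that its range is asymptotically a ball, as Kozma had conjectured, and that its local times are asymptotically a cone. We give a simpler proof. The only probabilistic estimate is the maximal inequality for the Donsker--Varadhan supermartingale of a positive function. No variance has to be bounded, so the martingale concentration inequalities, a priori bounds and auxiliary stopping times of the earlier proofs disappear. The potential of a ball is found by summation by parts, and drifts given by an arbitrary norm or convex body are treated together with the Euclidean one.
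\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d\geq2$ and $0<\kappa<1/d$, and let $e$ range over the $2d$ unit vectors of~$\Z^d$. The \defn{centrally excited random walk} starts at $X_0=0$. When it leaves a site $x\neq0$ for the first time, it takes the step~$e$ with probability $\frac1{2d}-\frac\kappa2\frac{x\cdot e}{|x|}$. All other steps are uniform.

Kozma~\cite{Kozma07} predicted that this walk fills a ball whose radius grows like $n^{1/(d+1)}$. The prediction was confirmed by Singh~\cite{Singh} and by Bou-Rabee, Nguyen, Peres and Singh~\cite{BNPS}. Their proofs control one additive martingale for each site, and the variance of that martingale depends on the local times that one is trying to estimate. A separate martingale argument then excludes thin protrusions of the range. We replace both arguments by one inequality for positive functions (Lemma~\ref{lem:main}), which has a three-line proof.

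\subsection{The limit shape}

The \defn{local times} and the \defn{range} at time~$n$ are
\[
\ell_n(x)\coloneqq|\{0\leq j<n:X_j=x\}|
\qquad\text{and}\qquad
A_n\coloneqq\{X_0,\ldots,X_{n-1}\}\,.
\]
With $\omega_d$ the volume of the Euclidean unit ball, put
\begin{equation}\label{eq:radius}
r_n\coloneqq\left(\frac{(d+1)n}{2d\kappa\omega_d}\right)^{1/(d+1)}.
\end{equation}
The result that we reprove is \cite[Theorem~1.1]{BNPS}.

\begin{theorem}[Limit shape]\label{thm:shape}
For $d\geq2$ and $0<\kappa<1/d$, the following hold with probability one.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Shape}: if $0<\eta<1$, then for all large~$n$,
\[
\{x\in\Z^d:|x|<(1-\eta)r_n\}\subset A_n\subset\{x\in\Z^d:|x|<(1+\eta)r_n\}\,.
\]
\item \emph{Local times}: $\max_{x\in\Z^d}|\ell_n(x)-2d\kappa(r_n-|x|)_+|=o(r_n)$.
\item \emph{Recurrence}: each site is visited infinitely many times.
\end{enumerate}
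\end{theorem}

\subsection{Other norms and convex bodies}\label{sec:norms}

Let $K\subset\R^d$ be compact and convex, with the origin in its interior, and let $\Psi(v)\coloneqq\inf\{t>0:v\in tK\}$. Every norm arises in this way from its unit ball. At each site~$x$ fix a subgradient $\xi(x)$ of~$\Psi$, that is, a vector such that
\begin{equation}\label{eq:subgradient}
\xi(x)\cdot(x-v)\geq\Psi(x)-\Psi(v)\qquad\text{for all }v\in\R^d\,,
\end{equation}
and take $\xi(0)=0$. Subadditivity of~$\Psi$ gives $\xi(x)\cdot u\leq\Psi(u)$ for all $u\in\R^d$. Hence, if $\kappa>0$ and $\kappa\max_e\Psi(e)\leq1/d$, we can define a walk by $X_0=0$ and
\begin{equation}\label{eq:walk}
\P(X_{j+1}-X_j=e\mid\F_j)=\frac1{2d}-\frac\kappa2\,\ind_{\{X_j\notin A_j\}}\,\xi(X_j)\cdot e\,,
\end{equation}
where $\F_j\coloneqq\sigma(X_0,\ldots,X_j)$. Its step has conditional mean $-\kappa\xi(x)$ at the first departure from~$x$, and zero at later departures. Define $r_n$ by~\eqref{eq:radius} with the volume $|K|$ in place of~$\omega_d$, and write
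\[
V_t\coloneqq\{x\in\Z^d:\Psi(x)<t\}
\qquad\text{and}\qquad
\alpha\coloneqq\frac1{7d^2}\,.
\]

\begin{theorem}[Limit shape for a convex body]\label{thm:convex}
Let $d\geq2$. There is a constant $C=C(d,\kappa,K)$ such that, with probability one, the walk~\eqref{eq:walk} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Shape}: $V_{r_n-Cr_n^{1-\alpha}}\subset A_n\subset V_{r_n+Cr_n^{1-\alpha}}$ for all large~$n$.
\item \emph{Local times}: $\max_{x\in\Z^d}|\ell_n(x)-2d\kappa(r_n-\Psi(x))_+|\leq Cr_n^{1-\alpha}$ for all large~$n$.
\item \emph{Recurrence}: each site is visited infinitely many times.
\end{enumerate}
\end{theorem}

Taking $\Psi(x)=|x|$ and $\xi(x)=x/|x|$ gives Theorem~\ref{thm:shape}. Theorem~\ref{thm:convex} also contains the limit shape theorem for norms \cite[Theorem~2.1]{BNPS} and its extension to convex bodies. The exponent~$\alpha$ is chosen for convenience. Better rates, fluctuation bounds and their sharpness are separate results of~\cite{BNPS}, which we do not reprove.

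\subsection{Outline of the proof}\label{sec:outline}

For a positive function~$f$, the process
\[
f(X_n)\exp\biggl\{-\sum_{x\in A_n}\frac{\ell_n(x)\Delta f(x)-\kappa\,\xi(x)\cdot\bar\nabla f(x)}{f(x)}\biggr\}
\]
is a positive supermartingale, where $\Delta$ and $\bar\nabla$ are the discrete Laplacian and gradient. It is therefore unlikely ever to become large. The local times enter the exponent only through~$\Delta f$, so returns to a site at which $f$ is harmonic cost nothing, however many there are. We follow the walk until it leaves~$V_R$.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \emph{Local times and the potential} (Section~\ref{sec:local}). Take $f=\sqrt R\pm g_y$, where $\Delta g_y=\ind_{\{y\}}$. The only local time left in the exponent is~$\ell_n(y)$. Since $f$ is nearly constant, the other terms add up to a potential $U_{A_n}(y)$ that depends only on the range. The two signs give the two halves of $\ell_n(y)\approx U_{A_n}(y)$.
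\item \emph{The cone} (Section~\ref{sec:cone}). Let $V_b$ be the largest ball contained in the range. Its potential is a cone (Section~\ref{sec:potential}). All visited sites outside~$V_b$ push toward an unvisited site on its boundary, so there are few of them, and the local times are close to this cone.
\item \emph{The radius} (Section~\ref{sec:radius}). Take for~$f$ a constant plus an exponential of the distance to a ball slightly smaller than~$V_R$. The same inequality shows that $b$ is close to~$R$. Summing the local times then identifies $R$ with~$r_n$ (Section~\ref{sec:shape}).
\end{enumerate}

\subsection{Related work}\label{sec:related}

Excited random walk was introduced by Benjamini and Wilson~\cite{BW}. Kozma~\cite{KozmaNote} outlined a proof of recurrence for excitation toward the origin. Nguyen~\cite{Nguyen} obtained an $\ell^1$ limit shape, in probability, for a different first-departure rule. The paper~\cite{BNPS} merges the work of Nguyen and of Singh with an independent draft by Bou-Rabee and Peres.

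The shortest earlier proof of Theorem~\ref{thm:shape} that we know is Singh's~\cite{Singh}, which treats the Euclidean norm. The geometric plan above is taken from \cite{Singh} and~\cite{BNPS}: compare the local times with a potential, evaluate it at a nearest unvisited site, and rule out a crossing of a region with small local times. The bound~\eqref{eq:sum} and the passage from exit times to fixed times are as in~\cite{Singh}. The use of~\eqref{eq:subgradient} in Section~\ref{sec:cone} and the one-step estimate for the distance function in Section~\ref{sec:radius} follow \cite[Section~4]{BNPS}. Placing a pole at a nearest point of the complement is also the idea behind Kuran's characterization of balls by the mean value property~\cite{Kuran}.

Two things are done differently here. First, the earlier proofs apply the inequality of Azuma--Hoeffding or of Freedman to additive martingales. To do so they stop all these martingales at a threshold, deduce a bound on the local times, deduce from it a bound on the variances, and conclude that the threshold is not reached \cite[Proposition~3.1]{Singh}, \cite[Proposition~4.1]{BNPS}. The crossing estimate needs another stopping time and the optional stopping theorem \cite[Lemma~3.3]{Singh}, \cite[Section~4.1]{BNPS}. We obtain both conclusions by substituting a function into Lemma~\ref{lem:main}. The supermartingale in that lemma is classical for Markov chains, where Donsker and Varadhan~\cite{DV} used it for large deviations of occupation measures. Our contribution is to apply it to this walk with the functions $\sqrt R\pm g_y$.

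Second, \cite{Singh} and \cite{BNPS} compute the potential of a ball in the continuum and compare it with the lattice sum, which for a norm with corners involves the distributional Laplacian of~$\Psi$ \cite[Lemma~3.3]{BNPS}. Lemma~\ref{lem:ball} instead sums by parts, as Nguyen does at points outside an $\ell^1$ ball \cite[Section~2]{Nguyen}. Writing the cone as a difference of two convex functions disposes of the corners and the boundary layer in one step.

\subsection{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item From now on the walk is~\eqref{eq:walk}. Positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $d$, $\kappa$ and~$K$. Thus $c|v|\leq\Psi(v)\leq C|v|$, the function $\Psi$ is $C$-Lipschitz, and $|\xi(x)|\leq C$.
\item For $f\colon\Z^d\to\R$ we write
\[
\nabla_ef(x)\coloneqq f(x+e)-f(x)\,,\qquad
\Delta f\coloneqq\frac1{2d}\sum_e\nabla_ef\,,\qquad
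\bar\nabla f\coloneqq\frac12\sum_ee\,\nabla_ef\,.
\]
\item The number of sites in $D\subset\Z^d$ is~$|D|$. The unit cubes centered at the sites of~$V_t$ cover $(t-C)K$ when $t>C$, and they lie in $(t+C)K$. So, for $t\geq0$,
\begin{equation}\label{eq:count}
|V_t|=|K|t^d+O\bigl((1+t)^{d-1}\bigr)\,.
\end{equation}
\end{itemize}

\subsection*{Use of artificial intelligence}
This note was written by Claude, an AI system made by Anthropic. The proofs have not been formalized.

\section{The potential of a ball}\label{sec:potential}

This section is deterministic. We define the potential of a set of sites and show that for a ball it is close to a cone.

Let $g$ be the potential kernel of simple random walk if $d=2$. If $d\geq3$, let $g\coloneqq G(0)-G$, where $G$ is the Green function. Then $g(0)=0$ and $\Delta g=\ind_{\{0\}}$. By \cite[Theorems~4.3.1 and~4.4.4]{LL}, up to an additive constant and an error $O(|z|^{-d})$, the value $g(z)$ at $z\neq0$ is $\frac2\pi\log|z|$ if $d=2$ and $-\frac2{(d-2)\omega_d}|z|^{2-d}$ if $d\geq3$. Consequently,
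\begin{equation}\label{eq:green}
|g(z)|\leq C\log(2+|z|)
\qquad\text{and}\qquad
\nabla_eg(z)=\frac2{\omega_d}\frac{z\cdot e}{|z|^d}+O(|z|^{-d})\qquad(z\neq0)\,.
\end{equation}
For $y\in\Z^d$ put $g_y\coloneqq g(\cdot-y)$. The \defn{potential} of a finite set $D\subset\Z^d$ is
\[
U_D(y)\coloneqq\kappa\sum_{x\in D}\xi(x)\cdot\bar\nabla g_y(x)\,.
\]
If $w\colon\Z^d\to[0,1]$ has total mass $m<\infty$, then
\begin{equation}\label{eq:sum}
\sum_xw(x)|\nabla_eg_y(x)|\leq Cm^{1/d}\,;
\qquad\text{in particular,}\qquad
|U_D(y)|\leq C|D|^{1/d}\,.
\end{equation}
Indeed, $|\nabla_eg_y(x)|\leq C(1+|x-y|)^{1-d}$, so the sites with $1+|x-y|\leq m^{1/d}$ contribute at most $Cm^{1/d}$, and the others at most $Cm\cdot m^{(1-d)/d}$.

\begin{lemma}\label{lem:ball}
For all $b>0$ and $y\in\Z^d$,
\[
\bigl|U_{V_b}(y)-2d\kappa(b-\Psi(y))_+\bigr|\leq C(1+b)^{1-1/d}\,.
\]
\end{lemma}

\begin{proof}
Put $\phi\coloneqq(b-\Psi)_+$ and $\varepsilon_e(x)\coloneqq\nabla_e\phi(x)+\ind_{V_b}(x)\,\xi(x)\cdot e$. The functions $\varepsilon_e$ are bounded by~$C$ and vanish outside a cube $Q$ of side $C(1+b)$. Summation by parts gives $\sum_{x,e}\nabla_e\phi\,\nabla_eg_y=-4d\sum_x\phi\,\Delta g_y=-4d\phi(y)$, and therefore
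\[
U_{V_b}(y)-2d\kappa\phi(y)=\frac\kappa2\sum_{x,e}\varepsilon_e(x)\nabla_eg_y(x)\,.
\]
By~\eqref{eq:sum}, it is enough to show that $\sum_{x,e}|\varepsilon_e(x)|\leq C(1+b)^{d-1}$.

Write $\phi=\psi-\Psi$ with $\psi\coloneqq\max\{\Psi,b\}$. The convex function $\psi$ has the subgradient $\zeta(x)\coloneqq\ind_{\{x\notin V_b\}}\xi(x)$ at~$x$, and
\[
\varepsilon_e(x)=\bigl[\nabla_e\psi(x)-\zeta(x)\cdot e\bigr]-\bigl[\nabla_e\Psi(x)-\xi(x)\cdot e\bigr]\,.
\]
Both brackets are nonnegative, so $\sum_e|\varepsilon_e(x)|\leq2d\,\Delta(\psi+\Psi)(x)$. The sum of the right side over~$Q$ telescopes to the sum of the increments of the Lipschitz function $\psi+\Psi$ along the edges leaving~$Q$. There are at most $C(1+b)^{d-1}$ such edges.
\end{proof}

\section{An inequality for positive functions}\label{sec:inequality}

This section contains all the probability in the proof. For $f\colon\Z^d\to\R$ and $x\in A_n$, let $L_nf(x)$ be the sum of $\E(f(X_{j+1})-f(X_j)\mid\F_j)$ over the times $j<n$ with $X_j=x$. Exactly one of these times is a first departure, so~\eqref{eq:walk} gives
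\begin{equation}\label{eq:L}
L_nf(x)=\ell_n(x)\Delta f(x)-\kappa\,\xi(x)\cdot\bar\nabla f(x)\,.
\end{equation}

\begin{lemma}\label{lem:main}
Let $f\colon\Z^d\to(0,\infty)$ and $t>0$. With probability at least $1-\exp(-t)$,
\begin{equation}\label{eq:main}
\log\frac{f(X_n)}{f(0)}\leq t+\sum_{x\in A_n}\frac{L_nf(x)}{f(x)}\qquad\text{for all }n\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_j\coloneqq\E(f(X_{j+1})/f(X_j)\mid\F_j)-1$, so that the sum in~\eqref{eq:main} is $\sum_{j<n}\mu_j$. Since $1+\mu_j\leq\exp(\mu_j)$, the process $W_n\coloneqq\frac{f(X_n)}{f(0)}\exp(-\sum_{j<n}\mu_j)$ is a positive supermartingale with $W_0=1$. Ville's maximal inequality~\cite{Ville} gives $\P(\sup_nW_n>\exp(t))\leq\exp(-t)$.
\end{proof}

For each integer $R\geq2$ we use the deterministic functions
\begin{equation}\label{eq:tests}
f_y^\pm\coloneqq\max\{\sqrt R\pm g_y,1\}\quad(y\in V_{2R})
\qquad\text{and}\qquad
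f^*\coloneqq R^{d+1}+\exp(\delta/s)\,.
\end{equation}
Here $s\coloneqq R^{1-2\alpha}$, and $\delta(x)$ is the Euclidean distance from~$x$ to $\{v\in\R^d:\Psi(v)\leq a\}$, where $a\coloneqq R-R^{1-\alpha}$. Call $R$ \defn{good} if~\eqref{eq:main} holds with $t=(d+2)\log R$ for all these functions. There are $O(R^d)$ of them, so $R$ fails to be good with probability $O(R^{-2})$. By the Borel--Cantelli lemma, almost surely every large~$R$ is good.

\section{The local times at an exit time}\label{sec:exit}

We now carry out the three steps of Section~\ref{sec:outline}, arguing along a fixed path. Let $\tau_R\coloneqq\inf\{n:X_n\notin V_R\}$.

\begin{proposition}\label{prop:exit}
If $R$ is good and larger than a constant, then $\tau_R<\infty$ and
\[
\max_{x\in\Z^d}\bigl|\ell_{\tau_R}(x)-2d\kappa(R-\Psi(x))_+\bigr|\leq CR^{1-\alpha}\,.
\]
\end{proposition}

For the rest of the section, fix such an~$R$ and write $\tau\coloneqq\tau_R$.

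\subsection{Local times and the potential}\label{sec:local}

\begin{lemma}\label{lem:local}
For every integer $n\leq\tau$ and every $y\in V_{2R}$,
\[
|\ell_n(y)-U_{A_n}(y)|\leq C\sqrt R\log R\,.
\]
Moreover, $\tau\leq CR^{d+1}$.
\end{lemma}

\begin{proof}
Let $f\coloneqq f_y^\pm$. At the sites of $V_R$ and their neighbors we have $|g_y|\leq C\log R$, so there $f=\sqrt R\pm g_y$ and $\sqrt R/f=1+O(R^{-1/2}\log R)$. Also $A_n\subset V_R$, $\Delta g_y=\ind_{\{y\}}$ and $f(y)=\sqrt R$. Hence~\eqref{eq:L} gives
\begin{align*}
\sqrt R\sum_{x\in A_n}\frac{L_nf(x)}{f(x)}
&=\pm\biggl(\ell_n(y)-\kappa\sum_{x\in A_n}\frac{\sqrt R}{f(x)}\,\xi(x)\cdot\bar\nabla g_y(x)\biggr)\\
&=\pm\bigl(\ell_n(y)-U_{A_n}(y)\bigr)+O(\sqrt R\log R)\,,
\end{align*}
because $\sum_{x\in V_R}|\bar\nabla g_y(x)|\leq CR$ by~\eqref{eq:sum}. As $f(X_n)/f(0)\geq1/2$, inequality~\eqref{eq:main} says that the left side is at least $-C\sqrt R\log R$. The two signs prove the first claim. With~\eqref{eq:sum} it gives $\ell_n\leq CR$ on~$V_R$, so every $n\leq\tau$ satisfies $n=\sum_{x\in V_R}\ell_n(x)\leq CR^{d+1}$.
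\end{proof}

\subsection{The cone}\label{sec:cone}

Choose a site $z\notin A_\tau$ at which $\Psi$ is smallest, and put $b\coloneqq\Psi(z)$. Then $V_b\subset A_\tau$. Since $X_\tau\notin A_\tau$, we have $b\leq R+C<2R$.

\begin{lemma}\label{lem:cone}
For every $y\in\Z^d$,
\[
\bigl|\ell_\tau(y)-2d\kappa(b-\Psi(y))_+\bigr|\leq R^{1-3\alpha}\,.
\]
\end{lemma}

\begin{proof}
Both terms vanish off~$V_{2R}$. Put $E\coloneqq A_\tau\setminus V_b$. For $y\in V_{2R}$, Lemmas~\ref{lem:ball} and~\ref{lem:local} give
\begin{equation}\label{eq:split}
\ell_\tau(y)-2d\kappa(b-\Psi(y))_+=U_E(y)+O(R^{1-1/d}\log R)\,.
\end{equation}
The left side is zero at $y=z$, so $U_E(z)\leq CR^{1-1/d}\log R$. Every $x\in E$ satisfies $0<|x-z|\leq CR$ and, by~\eqref{eq:subgradient}, $\xi(x)\cdot(x-z)\geq\Psi(x)-b\geq0$. Thus~\eqref{eq:green} gives
\[
\xi(x)\cdot\bar\nabla g_z(x)\geq cR^{-d}(\Psi(x)-b)-C|x-z|^{-d}\,.
\]
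The last terms sum over~$E$ to $O(\log R)$, and so
\[
\sum_{x\in E}(\Psi(x)-b)\leq CR^{d+1-1/d}\log R\,.
\]
Let $m\coloneqq R^{1-1/(2d)}$. By this bound, at most $CR^{d-1/(2d)}\log R$ sites of~$E$ lie outside $V_{b+m}$. By~\eqref{eq:count}, at most $CmR^{d-1}=CR^{d-1/(2d)}$ sites lie in $V_{b+m}\setminus V_b$. Now~\eqref{eq:sum} bounds the right side of~\eqref{eq:split} in absolute value by $CR^{1-1/(2d^2)}\log R$, and $3\alpha<1/(2d^2)$.
\end{proof}

\subsection{The radius of the cone}\label{sec:radius}

Recall $a$, $s$ and $\delta$ from~\eqref{eq:tests}.

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
In view of Lemma~\ref{lem:cone} and $b\leq R+C$, it remains to show that $b>a=R-R^{1-\alpha}$. Suppose that $b\leq a$, and put $h\coloneqq\exp(\delta/s)$, so that $L_\tau f^*=L_\tau h$.

Consider first a site $x\in A_\tau$ with $\delta(x)\geq s$. Then $\Psi(x)>a\geq b$, so Lemma~\ref{lem:cone} gives $\ell_\tau(x)\leq sR^{-\alpha}$. Let $\bar x$ be a point of $\{\Psi\leq a\}$ nearest to~$x$, and let $\nu\coloneqq(x-\bar x)/\delta(x)$. The point $ax/\Psi(x)$ shows that $\delta(x)\leq C(\Psi(x)-a)$. So~\eqref{eq:subgradient} with $v=\bar x$ gives $\xi(x)\cdot\nu\geq c$. Next,
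\[
\delta(x+e)\leq|x-\bar x+e|\leq\delta(x)+\nu\cdot e+\frac1{2\delta(x)}\,,
\qquad\text{whence}\qquad
\nabla_eh(x)\leq\frac{h(x)}s\Bigl(\nu\cdot e+\frac Cs\Bigr)\,.
\]
Take conditional expectations and add over the departures from~$x$. The conditional means of these steps sum to $-\kappa\xi(x)$, so
\[
L_\tau h(x)\leq\frac{h(x)}s\Bigl(-\kappa\,\xi(x)\cdot\nu+\frac{C\ell_\tau(x)}s\Bigr)\leq\frac{h(x)}s\bigl(-c+CR^{-\alpha}\bigr)\leq0\,.
\]

If instead $x\in A_\tau$ has $\delta(x)<s$, then $h\leq\exp(2)$ at the neighbors of~$x$, so $L_\tau h(x)\leq C\ell_\tau(x)$. Since $f^*\geq R^{d+1}$, the two cases and Lemma~\ref{lem:local} give
\[
\sum_{x\in A_\tau}\frac{L_\tau f^*(x)}{f^*(x)}\leq\frac{C\tau}{R^{d+1}}\leq C\,.
\]
As $f^*(0)=R^{d+1}+1$, inequality~\eqref{eq:main} yields $\delta(X_\tau)/s\leq\log f^*(X_\tau)\leq C\log R$. But $\Psi(X_\tau)\geq R$ and $\Psi$ is Lipschitz, so $\delta(X_\tau)/s\geq c(R-a)/s=cR^\alpha$. For large~$R$ this is a contradiction.
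\end{proof}

\section{The limit shape}\label{sec:shape}

\begin{proof}[Proof of Theorems~\ref{thm:shape} and~\ref{thm:convex}]
Almost surely, Proposition~\ref{prop:exit} applies to all large~$R$. Given a large~$n$, choose the integer $R$ with $\tau_R\leq n<\tau_{R+1}$. It tends to infinity with~$n$, because the exit times are finite. Then $A_n\subset V_{R+1}$ and $\ell_{\tau_R}\leq\ell_n\leq\ell_{\tau_{R+1}}$, so
\begin{equation}\label{eq:final}
\max_{x\in\Z^d}\bigl|\ell_n(x)-2d\kappa(R-\Psi(x))_+\bigr|\leq CR^{1-\alpha}\,.
\end{equation}
Summing over $V_{R+1}$ and using~\eqref{eq:count}, we find
\[
n=2d\kappa\int_0^R|V_t|\,\mathrm dt+O(R^{d+1-\alpha})=\frac{2d\kappa|K|}{d+1}R^{d+1}\bigl(1+O(R^{-\alpha})\bigr)\,.
\]
Therefore $R=r_n+O(r_n^{1-\alpha})$, and~\eqref{eq:final} becomes part~(ii) of Theorem~\ref{thm:convex}. The outer inclusion in~(i) follows from $A_n\subset V_{R+1}$. Part~(ii) shows that $\ell_n>0$ on $V_{r_n-Cr_n^{1-\alpha}}$ for a suitable~$C$, which is the inner inclusion. It also shows that $\ell_n(x)\to\infty$ for every site~$x$, which is~(iii). Theorem~\ref{thm:shape} is the case in which $K$ is the Euclidean unit ball.
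\end{proof}

\end{document}
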